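\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sesh}{\mathbb{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
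\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{Seshadri Regions and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the asymptotic shape of bigraded Castelnuovo--Mumford regularity can encode any Diophantine equation. For each integer polynomial we construct a smooth subvariety of $\PP^n\times\PP^n$ whose Seshadri region is bounded by a hyperbola, cut by one chord for each integer zero. Hence no algorithm compares two such regions or decides whether one is semialgebraic. We obtain the same undecidability for nef cones of smooth rational varieties of Picard number three, and show that the sets of rational parameters at which the Seshadri region of a vector bundle jumps are exactly the recursively enumerable sets.
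\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The regularity of a single ideal can be enormous, but the regularity of its powers tends to settle into a simple pattern. For a homogeneous ideal it is eventually a linear function of the exponent \cite{CHT99,Kod00}. For an ideal sheaf on $\PP^n$ it is asymptotically linear, and the slope is an algebraic number, the reciprocal of a Seshadri constant \cite{CEL01}.

Bruce, Cranton Heller, Sayrafi, and Seceleanu \cite{BCHSS25} extended the second statement to smooth projective toric varieties, where regularity is a region in the Picard group \cite{MS04}. They proved that the rescaled regularity regions of $\cI^p$ converge to the \emph{Seshadri region}
\[
\sesh(\cI)\coloneqq\{L\in N^1_\RR(X)\mid \pi^*L-G\text{ is nef}\},
\]
where $\pi$ is the blowup of $X$ along $\cI$ and $G$ is its exceptional divisor. The limit is always convex. It is a rational polyhedron when the blowup is a Mori dream space, and it can be computed from the fan for torus invariant subvarieties. One would like to know how much of this simplicity survives in general. Does the limit have a finite description, and can it be determined from the equations of $\cI$?

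We show that the limit can be as complicated as the integer solutions of an arbitrary polynomial equation, already for smooth subvarieties of a product of two projective spaces. To describe the regions that occur, let
\[
\cH\coloneqq\{(a,b)\in\RR_{>0}^2\mid ab\geq1\}.
\]
A \emph{secant} is a function $\lambda(a,b)=\alpha a+\beta b-\gamma$, with $\alpha,\beta,\gamma\in\QQ_{>0}$, that vanishes at two distinct points of the hyperbola $\partial\cH$. Its \emph{cap} is the compact set $\cH\cap\{\lambda\leq0\}$. Given a set $W$, we call a region \emph{$W$-faceted} if it has the form
\[
R=\{(a,b)\in\cH\mid \lambda_w(a,b)\geq0\text{ for all }w\in W\}
\]
for secants $\lambda_w$ with pairwise disjoint caps. The boundary of $R$ follows the hyperbola, except that it has one straight edge for each element of $W$.

\begin{theoremalpha}\label{main:ideals}
Let $P\in\ZZ[w_1,\ldots,w_r]$, let $W\subseteq\ZZ^r$ be its set of zeros, and let $n\geq4r+11$. There is a $W$-faceted region $R$ and, for each integer $e\gg0$, a smooth subvariety $Z\subset\PP^n\times\PP^n$ defined over $\QQ$ such that
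\[
\lim_{p\to\infty}\frac{\reg_\RR(\cI_Z^p)}{p}=\sesh(\cI_Z)=(e,e)+R.
\]
The lower bound on $e$ and the equations of $Z$ can be computed from $P$.
\end{theoremalpha}

The negative solution of Hilbert's tenth problem now gives the following.

\begin{corollaryalpha}\label{main:undecidable}
Consider smooth subvarieties $Z,Z'\subset\PP^{59}\times\PP^{59}$ given by equations over $\QQ$. None of the following properties can be decided by an algorithm:
\begin{enumerate}
\item $\sesh(\cI_Z)$ is a translate of $\cH$;
\item $\sesh(\cI_Z)$ is semialgebraic;
\item $\sesh(\cI_Z)=\sesh(\cI_{Z'})$.
\end{enumerate}
\end{corollaryalpha}

Picard rank two is the smallest in which Theorem~\ref{main:ideals} can hold, since on $\PP^n$ a Seshadri region is a half-line. As another consequence, the Riemann hypothesis is equivalent to the insolubility of a Diophantine equation \cite{DMR76}, and hence to the assertion that the asymptotic regularity of one specific smooth subvariety is bounded by a hyperbola.

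The phenomenon also appears in classical regularity, as soon as two ideals are involved. Write $s(\cI)=\lim_m\reg(\cI^m)/m$ for an ideal sheaf on $\PP^n$.

\begin{theoremalpha}\label{main:mixed}
Let $P$ and $W$ be as above and let $n\geq4r+13$. One can compute smooth subvarieties $Z_1,Z_2\subset\PP^n$ and an integer $e$ with the following property. There are pairwise disjoint nonempty open intervals $I_w\subset\RR_{>0}$, indexed by $w\in W$, such that for all integers $p,q>0$
\[
s(\cI_{Z_1}^p\cI_{Z_2}^q)\geq e(p+q)+\sqrt{p^2+q^2},
\]
with equality if and only if $q/p$ lies in none of the $I_w$.
\end{theoremalpha}

Symmetric powers of vector bundles behave in the same way, and here we determine an entire nef cone.

\begin{theoremalpha}\label{main:bundles}
With $P$, $n$, and $R$ as in Theorem~\ref{main:ideals}, one can compute a vector bundle $\cE$ on $\PP^n\times\PP^n$ such that
\[
\lim_{p\to\infty}\frac{\reg_\RR(\Sym^p\cE)}{p}=\sesh(\cE)=R.
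\]
The nef cone of $\PP(\cE)$ is the closed cone over $R\times\{1\}$. In particular, for smooth projective rational varieties of Picard number three, it is undecidable whether the nef cone is semialgebraic, and whether it is the cone over a half-disc.
\end{theoremalpha}

Our last result characterizes the loci where Seshadri regions change in a family. For a vector bundle $\cE$ on $\PP^n\times\PP^n\times\Aff^1$ defined over $\QQ$, the \emph{jump set} consists of those $\sigma\in\QQ$ for which $\sesh(\cE_\sigma)$ differs from the Seshadri region of the geometric generic member.

\begin{theoremalpha}\label{main:families}
A subset of $\QQ$ is the jump set of such a family, for some $n$, if and only if it is recursively enumerable.
\end{theoremalpha}

For instance, the proof gives a smooth family of rational varieties over $\Aff^1$ whose nef cone is constant except at the prime numbers.

Nef cones have long been known to be intricate. Their boundaries are locally algebraic on a dense open set \cite{CP90}, but they can be fractal \cite{Bar11} and can jump along countably many divisors in a family \cite{Les14}. Those examples come from the action of an infinite discrete group. We know of no earlier undecidability theorem for the shape of a nef cone or for asymptotic regularity. In convex geometry, Folkerts \cite{Fol26} has recently proved an undecidability theorem for volume polynomials.

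Several of our ingredients come from earlier work. Poonen \cite{Poo11} placed a Diophantine equation in the projectivized tangent space of a power of an elliptic curve, in order to prove that a problem about automorphisms is undecidable. Bauer and Schulz \cite{BS08} showed that elliptic curves compute the Seshadri constants of $E\times E$ when $E$ has no complex multiplication; our Lemma~\ref{lem:other-curves} is an estimate of the same kind. Cutkosky \cite{Cut00} imported a round nef cone into asymptotic regularity by taking a divisor on an embedded subvariety; see also \cite{CEL01}.

The proof has two new steps. (i) We find a conic of divisor classes on a blown-up power of an elliptic curve which can be negative only on elliptic curves whose tangent directions solve a given equation. (ii) We store the unknowns of the equation as the digits of a single real number, the parameter of the conic, so that every solution is detected. The second step is what keeps the Picard rank equal to two, however many unknowns there are.

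Our results concern a region as a whole. They do not settle whether nefness of a single divisor, or polyhedrality of a nef cone, is decidable.

\subsection*{Outline}
\S\ref{sec:background} fixes notation and states the results we quote. \S\ref{sec:chords} and \S\ref{sec:digits} carry out steps (i) and (ii). \S\ref{sec:main} proves Theorems~\ref{main:ideals} and~\ref{main:mixed} and Corollary~\ref{main:undecidable}, and \S\ref{sec:bundles} proves Theorems~\ref{main:bundles} and~\ref{main:families}. \S\ref{sec:example} works out the region attached to a Pell equation. The Appendix treats effectivity.

\section{Background \& Notation}\label{sec:background}

The ground field $\KK$ is algebraically closed of characteristic zero. Varieties and curves are reduced and irreducible. We identify $N^1_\RR(\PP^n\times\PP^n)$ with $\RR^2$, so that the nef cone is $\RR^2_{\geq0}$, and we use additive notation for numerical classes of line bundles. Standard facts about positivity can be found in \cite{Laz04}.

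\subsection{Seshadri Regions}
For a sheaf $\cF$ on a smooth projective toric variety $X$, let $\reg_\RR(\cF)$ be the Minkowski sum of its multigraded regularity \cite{MS04} and the real nef cone. For a vector bundle $\cE$, let $\pi\colon\PP(\cE)\to X$ be the bundle of rank one quotients and put
\[
\sesh(\cE)\coloneqq\{L\in N^1_\RR(X)\mid\pi^*L+\O_{\PP(\cE)}(1)\text{ is nef}\}.
\]
We pass from nefness to regularity by the following two theorems.

\begin{theorem}[{\cite[\S4 and \S7]{BCHSS25}}]\label{thm:limit}
Let $X$ be a smooth projective toric variety, $\cI$ a nonzero ideal sheaf, and $\cE$ a vector bundle. In the sense of Painlev\'e--Kuratowski, $\reg_\RR(\cI^p)/p$ converges to $\sesh(\cI)$ and $\reg_\RR(\Sym^p\cE)/p$ converges to $\sesh(\cE)$.
\end{theorem}

\begin{theorem}[\cite{CEL01}]\label{thm:CEL}
Let $\cI$ be a nonzero ideal sheaf on $\PP^n$, and let $\mu\colon\widetilde X\to\PP^n$ be a projective birational morphism with $\cI\cdot\O_{\widetilde X}=\O(-G)$ invertible. Then $s(\cI)$ is the least real number $s$ such that $s\mu^*H-G$ is nef, where $H$ is the hyperplane class.
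\end{theorem}

\subsection{Diophantine Equations}
A set is \emph{recursively enumerable} if some algorithm lists its elements.

\begin{theorem}\label{thm:H10}\leavevmode
\begin{enumerate}
\item \textup{(Davis--Putnam--Robinson--Matiyasevich; see \cite{Mat93})} Every recursively enumerable subset of $\ZZ^j$ is the projection to the first $j$ coordinates of the integer zero set of a polynomial with integer coefficients.
\item \textup{(Sun \cite{Sun21})} No algorithm decides whether a polynomial in $\ZZ[w_1,\ldots,w_{11}]$ has an integer zero.
\end{enumerate}
\end{theorem}

\subsection{Powers of an Elliptic Curve}
Fix an elliptic curve $(E,o)$ over $\QQ$ and a local parameter $\tau$ at $o$ defined over $\QQ$. Let $A=E^{g+1}$, with projections $x_0,\ldots,x_g$, and let $\fm$ be the ideal sheaf of the origin. An integral linear form $\ell$ in the $x_i$ defines a homomorphism $\ell\colon A\to E$. A vector $u\in\ZZ^{g+1}$ defines a homomorphism $\gamma_u\colon E\to A$ by $z\mapsto(u_0z,\ldots,u_gz)$. If $u_0=1$ then $\gamma_u$ is an embedding, and we call its image $\Gamma_u$ a \emph{graph}.

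By the theorem of the cube \cite[\S6]{Mum70}, the class $\ell^*\O_E(o)$ is a quadratic function of $\ell$. So there is a linear map $q\mapsto[q]$ from real quadratic forms in $x_0,\ldots,x_g$ to $N^1_\RR(A)$ such that $[\ell^2]=\ell^*\O_E(o)$ for integral $\ell$.

If $\fa$ is an ideal sheaf cosupported at the origin and $C\subset A$ is a curve, let $\ord_C(\fa)$ be the degree of the divisor that $\fa$ defines on the normalization of $C$.

\begin{lemma}\label{lem:forms}\leavevmode
\begin{enumerate}
\item The degree of $\gamma_u^*[q]$ is $q(u)$.
\item The class $[q]$ is nef if and only if $q$ is positive semidefinite. It is ample if $q$ is positive definite.
\item Let $C$ be a curve through the origin and $\ell$ an integral linear form. Either $\ell$ vanishes on $C$ and $[\ell^2]\cdot C=0$, or $[\ell^2]\cdot C\geq\ord_C(\fm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By linearity we may take $q=\ell^2$ with $\ell$ integral. Then $\ell\circ\gamma_u$ is multiplication by $\ell(u)$, which has degree $\ell(u)^2$.

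(2) The class $[\ell^2]$ is nef for rational $\ell$, hence for real $\ell$, and a semidefinite form is a sum of squares. The converse follows from (1). A definite form exceeds a positive multiple of $\sum x_i^2$, whose class is ample.

(3) If $\ell$ does not vanish on $C$ then $[\ell^2]\cdot C$ is the degree of the fiber over $o$ on the normalization of $C$. This is at least $\ord_C(\fm)$ because $\ell^*\tau\in\fm$.
\end{proof}

\section{Tangent Directions \& Chords}\label{sec:chords}

In this section we turn integer zeros of a system of forms into edges of a plane section of a nef cone.

\begin{convention}\label{conv}
Fix integers $g\geq k\geq1$ and $d\geq1$, and forms $F_1,\ldots,F_s\in\KK[x_0,\ldots,x_g]$ of degree $d$ that do not all vanish at $(1,0,\ldots,0)$. Put
\[
U\coloneqq\{u\in\ZZ^{g+1}\mid u_0=1,\ F_1(u)=\cdots=F_s(u)=0\}.
\]
Using the local coordinates $\tau_i=x_i^*\tau$ on $A=E^{g+1}$, define an ideal sheaf cosupported at the origin by
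\[
\fa\coloneqq\fm\cdot\big(\langle F_j(\tau_0,\ldots,\tau_g)\mid 1\leq j\leq s\rangle+\fm^{d+1}\big).
\]
For $t\in\RR$ define the semidefinite quadratic forms
\[
\rho_t\coloneqq\sum_{i=1}^k(x_i-tx_{i-1})^2+\sum_{i=k+1}^gx_i^2,
\qquad
q_t\coloneqq\left(d+\tfrac32\right)x_0^2+(d+3)\rho_t.
\]
Write $q_t=Q_1+tQ+t^2Q_2$. Thus $Q_1=q_0$ is positive definite and $Q_2=(d+3)\sum_{i=0}^{k-1}x_i^2$.
\end{convention}

We have $\fm^{d+2}\subseteq\fa\subseteq\fm^{d+1}$. Since $\gamma_u^*\tau_i\equiv u_i\tau$ modulo $\tau^2$, every graph satisfies
\begin{equation}\label{eq:graph-order}
\ord_{\Gamma_u}(\fa)=
\begin{cases}
d+2&\text{if }u\in U,\\
d+1&\text{otherwise.}
\end{cases}
\end{equation}
Characteristic zero is essential here: in characteristic $p$ the order would depend only on $u$ modulo $p$. The coefficient $d+\frac32$ in $q_t$ lies between the two values in \eqref{eq:graph-order}. The next lemma shows that no other curve can interfere.

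\begin{lemma}\label{lem:other-curves}
If $C\subset A$ is a curve that is not a graph, then for all $t\in\RR$
\[
[q_t]\cdot C\geq\left(d+\tfrac94\right)\ord_C(\fm)\geq\kappa\ord_C(\fa),
\qquad\text{where }\kappa\coloneqq\frac{d+9/4}{d+2}>1.
\]
\end{lemma}

\begin{proof}
The second inequality follows from $\fm^{d+2}\subseteq\fa$. For the first, since $[q_t]$ is nef we may assume that $C$ passes through the origin. Put $m=\ord_C(\fm)$. The formula $\|\ell\|^2=[\ell^2]\cdot C$ defines a semidefinite quadratic form on the space of real linear forms. By Lemma~\ref{lem:forms}, an integral form either vanishes on $C$ and lies in the radical, or has $\|\ell\|^2\geq m$.

As $C$ is not a graph, there is a least index $i\geq1$ such that $x_i-jx_0$ does not vanish on $C$ for any $j\in\ZZ$. The polynomial
\[
\phi(v)\coloneqq\|x_i-vx_0\|^2
\]
has degree at most two, its coefficient of $v^2$ is $\alpha\coloneqq\|x_0\|^2$, and its value at every integer is at least $m$. For $j\in\ZZ$ and $0\leq h\leq1$ we get
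\[
\phi(j+h)=(1-h)\phi(j)+h\phi(j+1)-\alpha h(1-h)\geq m-\tfrac{\alpha}{4}.
\]
By minimality of $i$, the form $x_{i-1}$ agrees on $C$ with an integer multiple of $x_0$. So the $i$th summand of $\rho_t$ has degree $\phi(v)$ on $C$ for some real $v$, where $v=0$ if $i>k$. Therefore
\[
[q_t]\cdot C\geq\left(d+\tfrac32\right)\alpha+(d+3)\phi(v).
\]
If $\alpha=0$ this is at least $(d+3)m$. Otherwise $\alpha\geq m$. Since $\phi(v)\geq0$, the right side is then at least
\[
\left(d+\tfrac32\right)\alpha+\phi(v)\geq\left(d+\tfrac54\right)\alpha+m\geq\left(d+\tfrac94\right)m.\qedhere
\]
\end{proof}

We now record the inequalities that graphs impose. For $u\in U$ put
\[
\lambda_u(a,b)\coloneqq a\big(Q_1(u)-d-2\big)+bQ_2(u)+Q(u),
\qquad
J_u\coloneqq\Big\{t>0\;\Big|\;\rho_t(u)<\frac1{2d+6}\Big\},
\]
and define
\[
U^+\coloneqq\{u\in U\mid J_u\neq\varnothing\},
\qquad
R\coloneqq\{(a,b)\in\cH\mid\lambda_u(a,b)\geq0\text{ for all }u\in U\}.
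\]

\begin{lemma}\label{lem:faceted}
The region $R$ is $U^+$-faceted. The sets $J_u$ for $u\in U^+$ are open intervals with pairwise disjoint closures, and for $t>0$ the point $(1/t,t)$ lies in $R$ if and only if $t$ lies in none of them.
\end{lemma}

\begin{proof}
Points of $\cH$ have the form $(1/t,b)$ with $b\geq t>0$, and
\begin{equation}\label{eq:lambda}
t\lambda_u(1/t,b)=(d+3)\rho_t(u)-\tfrac12+t(b-t)Q_2(u).
\end{equation}
This proves the last assertion, and shows that $\lambda_u\geq0$ on $\cH$ when $J_u$ is empty.

Let $u\in U^+$. The quadratic polynomial $(d+3)\rho_t(u)-\frac12$ in $t$ has leading coefficient $Q_2(u)>0$. It is positive at $t=0$, since $u\neq(1,0,\ldots,0)$, and it is negative on $J_u$. So it has two positive roots, which are the endpoints of $J_u$, and $\lambda_u$ is a secant. By \eqref{eq:lambda}, every point $(1/t,b)$ of its cap has $t\in\overline{J_u}$.

If $t\in\overline{J_u}$ then $\rho_t(u)<\frac14$. Hence $u_i$ is the unique integer nearest to $tu_{i-1}$ for $1\leq i\leq k$, and $u_i=0$ for $i>k$. So $t$ determines $u$. The closed intervals, and therefore the caps, are pairwise disjoint.
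\end{proof}

For the application to families we need a little more flexibility than the blowup of $\fa$ allows.

\begin{definition}
A \emph{model} of $\fa$ is a projective morphism of schemes $\pi\colon\widetilde A\to A$, which is an isomorphism away from the origin, together with a line bundle $G$ such that $-G$ is $\pi$-ample and $G\cdot\widetilde C=\ord_C(\fa)$ for the strict transform $\widetilde C$ of every curve $C\subset A$.
\end{definition}

The blowup of $\fa$ with its exceptional divisor is a model. Given any model, let $Y=\widetilde A\times E^2$, and let $z_1,z_2$ be the projections of $E^2$. Omitting pullbacks from the factors, define rational classes on $Y$ by
\[
H_1\coloneqq\pi^*[Q_1]-G+[z_1^2],\qquad
H_2\coloneqq\pi^*[Q_2]+[z_2^2],\qquad
M\coloneqq\pi^*[Q]-[2z_1z_2].
\]

\begin{proposition}\label{prop:section}\leavevmode
\begin{enumerate}
\item The class $aH_1+bH_2+M$ is nef if and only if $(a,b)\in R$.
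\item Let $Y_1=\widetilde A\times E$ and $Y_2=E^k\times E$. Map $Y$ to $Y_1$ by forgetting $z_2$, and to $Y_2$ by $(x_0,\ldots,x_{k-1},z_2)$. Then $Y\to Y_1\times Y_2$ is a closed embedding and $H_i$ is the pullback of an ample class on $Y_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The class is a sum of pullbacks from $\widetilde A$ and $E^2$, so it is nef if and only if both summands are. The summand on $E^2$ is $[az_1^2-2z_1z_2+bz_2^2]$, which is nef exactly when $(a,b)\in\cH$. Assume this and put $t=1/a$, so that $b\geq t$. The summand on $\widetilde A$ is $a$ times
\[
D\coloneqq\pi^*[q_t+t(b-t)Q_2]-G.
\]
The class $D$ is positive on curves contracted by $\pi$. By Lemma~\ref{lem:other-curves} it is nonnegative on strict transforms of curves that are not graphs. By \eqref{eq:graph-order}, its degree on $\widetilde\Gamma_u$ is at least $(d+\frac32)-(d+1)>0$ if $u\notin U$, and equals $t\lambda_u(a,b)$ if $u\in U$. This accounts for all curves.

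(2) The only point to check is that $\pi^*[Q_1]-G$ is ample on $\widetilde A$. Since $[Q_1]$ is ample and $-G$ is $\pi$-ample, the class $\pi^*[Q_1]-\epsilon G$ is ample for small $\epsilon>0$. As $\kappa>1$, it suffices to show that $\pi^*[Q_1]-\kappa G$ is nef. By Lemma~\ref{lem:other-curves} with $t=0$, only graphs need to be considered. If $u=(1,0,\ldots,0)$ then $u\notin U$ and $Q_1(u)=d+\frac32\geq\kappa(d+1)$. For every other graph, $Q_1(u)\geq d+3\geq\kappa(d+2)$.
\end{proof}

\begin{definition}
A closed subscheme $Y\subset\PP^n\times\PP^n$ and a line bundle $\cM$ on $Y$ \emph{present} a region $R\subset\RR^2$ if
\[
R=\{L\in\RR^2\mid L|_Y+\cM\text{ is nef}\}.
\]
\end{definition}

\begin{corollary}\label{cor:present}
For any model, $Y=\widetilde A\times E^2$ has an embedding in some $\PP^n\times\PP^n$ and a line bundle $\cM$ that present $R$. If $\widetilde A$ is a smooth variety, every $n\geq2g+5$ can be used.
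\end{corollary}

\begin{proof}
For sufficiently divisible $N$, the class $NH_i$ comes from a very ample line bundle on $Y_i$, and $NM$ is the class of a line bundle $\cM$. The resulting embeddings $Y_i\subset\PP^n$ give $(a,b)|_Y+\cM=N(aH_1+bH_2+M)$. If $\widetilde A$ is smooth then both $Y_i$ are smooth of dimension at most $g+2$, so a general projection embeds them in $\PP^{2g+5}$.
\end{proof}

\section{Digits \& Diophantine Equations}\label{sec:digits}

The region $R$ only detects solutions in $U^+$, which are approximate geometric progressions. We now show that this is no restriction: after a polynomial change of variables, the solutions of any equation are of this kind.

Fix $r\geq1$ and put $k=r+1$. In $\ZZ[w_1,\ldots,w_r][B,B^{-1}]$ consider
\[
\theta\coloneqq B+\frac{w_1}{B}+\frac{w_2}{B^2}+\cdots+\frac{w_r}{B^r},
\]
which we think of as a real number with digits $w_j$ in base $B$. Let $v_0=1$, and for $1\leq i\leq k$ obtain $v_i$ from $\theta v_{i-1}$ by discarding the negative powers of $B$. Thus
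\[
v_1=B,\qquad v_2=B^2+w_1,\qquad v_3=B^3+2w_1B+w_2,\qquad\ldots
\]
Write $|w|^2=w_1^2+\cdots+w_r^2$.

\begin{lemma}\label{lem:digits}\leavevmode
\begin{enumerate}
\item The map $(B,w_1,\ldots,w_r)\mapsto(v_1,\ldots,v_k)$ has a polynomial inverse with integer coefficients. We write it as $B=x_1$ and $w_j=\omega_j(x_1,\ldots,x_k)$.
\item If $w\in\ZZ^r$ and $B\geq1$ then $|v_i-\theta v_{i-1}|\leq(1+|w|^2)^k/B$ for $1\leq i\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $v_i$ lies in $\ZZ[B,w_1,\ldots,w_{i-1}]$ and is monic of degree $i$ in $B$, as is true for $i=1$. The polynomial part of $w_jB^{-j}v_i$ is zero for $j>i$ and is $w_i$ for $j=i$. Hence, for $i\leq r$, the polynomial $v_{i+1}$ is monic of degree $i+1$ and $v_{i+1}-w_i\in\ZZ[B,w_1,\ldots,w_{i-1}]$. By induction the map is unitriangular.

(2) Fix $w\in\ZZ^r$. For a Laurent polynomial in $B$, let $\|\cdot\|_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative, and it does not increase when terms are discarded. So both $v_i$ and $\theta v_{i-1}-v_i$ have norm at most $\|\theta\|_1^i\leq(1+|w|^2)^k$. The latter involves only negative powers of $B$.
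\end{proof}

\begin{proposition}\label{prop:encoding}
Let $P\in\ZZ[w_1,\ldots,w_r]$ have zero set $W\subseteq\ZZ^r$, and put $k=r+1$ and $g=2k+1$. For each $d\gg0$ there is a form $F\in\QQ[x_0,\ldots,x_g]$ of degree $d$ with the following properties.
\begin{enumerate}
\item The hypersurface $F=0$ in $\PP^g$ is smooth and does not contain $(1:0:\cdots:0)$.
\item In Convention~\ref{conv} for the single form $F$, the map $u\mapsto(\omega_1(u),\ldots,\omega_r(u))$ is a bijection $U^+\to W$, and $J_u\subset(1,\infty)$ for all $u\in U^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega=(\omega_1,\ldots,\omega_r)$. For a positive integer $c$ put
\[
f_c\coloneqq P(\omega)^2+\big(x_1-c(1+|\omega|^2)^k\big)^2\in\ZZ[x_1,\ldots,x_k].
\]
The degree of $f_c$ is bounded independently of $c$. Let $d\geq2$ be any such bound, and then choose $c$ with $c^2>k(2d+6)$. Let $F^0\in\ZZ[x_0,\ldots,x_k]$ be the homogenization of $f_c$ in degree $d$, and set
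\[
F\coloneqq F^0+\sum_{j=0}^kx_{k+1+j}\Phi_j,
\]
where $\Phi_0,\ldots,\Phi_k\in\QQ[x_0,\ldots,x_g]$ are general forms of degree $d-1$.

The linear system spanned by all such $F$ has no base points outside the subspace $\PP^k=\{x_{k+1}=\cdots=x_g=0\}$. By Bertini's theorem, $F=0$ is smooth away from $\PP^k$. Along $\PP^k$ we have $\partial F/\partial x_{k+1+j}=\Phi_j$, and these $k+1$ general forms have no common zero there. Also $F(1,0,\ldots,0)=f_c(0)\geq c^2$. This proves (1).

If $u\in U^+$ then $u_i=0$ for $i>k$, so $f_c(u_1,\ldots,u_k)=0$. Thus $w=\omega(u)$ lies in $W$ and $u_1=c(1+|w|^2)^k$. By part~(1) of Lemma~\ref{lem:digits}, $w$ determines $u$. Moreover every $t\in J_u$ satisfies $t>u_1-\frac12>1$.

Conversely let $w\in W$. Put $B=c(1+|w|^2)^k$, and let $u=(1,v_1,\ldots,v_k,0,\ldots,0)$ and $t=\theta$, evaluated at $(B,w)$. Then $u\in U$ and $\omega(u)=w$. Part~(2) of Lemma~\ref{lem:digits} gives $|u_i-tu_{i-1}|\leq1/c$ for $1\leq i\leq k$. Hence $t>0$ and
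\[
\rho_t(u)\leq\frac{k}{c^2}<\frac1{2d+6},
\]
so $u\in U^+$.
\end{proof}

\begin{corollary}\label{cor:smooth}
For $n\geq4r+11$ there are a smooth variety $Y\subset\PP^n\times\PP^n$ of dimension $2r+6$ and a line bundle $\cM$ on $Y$, both defined over $\QQ$, that present a $W$-faceted region $R$.
\end{corollary}

\begin{proof}
Take $F$ from Proposition~\ref{prop:encoding}. The region $R$ is $W$-faceted by Lemma~\ref{lem:faceted}. On the blowup of $A$ at the origin, $\fa$ generates the product of an invertible sheaf and the ideal of the hypersurface $F=0$ inside the exceptional $\PP^g$. So the blowup $\widetilde A$ of $\fa$ is obtained by blowing up two smooth centers in succession, and is smooth. Apply Corollary~\ref{cor:present} with $g=2r+3$. All general choices can be made over the infinite field $\QQ$.
\end{proof}

\section{The Main Theorem \& Mixed Powers}\label{sec:main}

From now on $X=\PP^n\times\PP^n$. Throughout this section $Y$, $\cM$, and $R$ are as in Corollary~\ref{cor:smooth}. The following lemma lets us read positivity on $Y$ from a blowup of the ambient space.

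\begin{lemma}\label{lem:base-locus}
Let $Z\subset Y\subset V$ be smooth projective varieties, with $Z$ a divisor on $Y$. Let $\pi\colon\widetilde V\to V$ be the blowup along $Z$, with exceptional divisor $G$. The strict transform $\widetilde Y$ maps isomorphically to $Y$, and $G|_{\widetilde Y}=Z$. If $\cI_Y\otimes L$ is globally generated for a line bundle $L$, then the base locus of $\pi^*L-G$ is contained in $\widetilde Y$.
\end{lemma}

\begin{proof}
The strict transform is the blowup of $Y$ along the Cartier divisor $Z$, which gives the first statement. Near a point of $Z$ choose parameters with $\cI_Y=\langle y_1,\ldots,y_c\rangle$ and $\cI_Z=\langle y_0,\ldots,y_c\rangle$. The standard charts show that $\cI_Y\cdot\O_{\widetilde V}=\cI_{\widetilde Y}(-G)$. So the sections of $\cI_Y\otimes L$ give sections of $\pi^*L-G$ whose common zero locus is $\widetilde Y$.
\end{proof}

\subsection{Proofs of the main theorems}

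\begin{proof}[Proof of Theorem~\ref{main:ideals}]
Choose $e$ so large that $\cI_Y(e,e)$ is globally generated and $\O_Y(e,e)\otimes\cM^{-1}$ is very ample. Let $Z\subset Y$ be the zero locus of a general section of the latter bundle defined over $\QQ$. It is smooth and irreducible.

Let $\pi\colon\widetilde X\to X$ be the blowup along $Z$, and put $K=\pi^*(e,e)-G$. For $L\in\RR^2$, the point $(e,e)+L$ lies in $\sesh(\cI_Z)$ if and only if $\pi^*L+K$ is nef. By Lemma~\ref{lem:base-locus} this class restricts to $L|_Y+\cM$ on $\widetilde Y$. If it is nef, then $L\in R$.

Conversely let $L\in R$. Then $\pi^*L+K$ is nonnegative on curves in $\widetilde Y$. Any other curve is not contained in the base locus of $K$, so $K$ is nonnegative on it. So is $\pi^*L$, since $R\subset\RR^2_{\geq0}$. Hence $\sesh(\cI_Z)=(e,e)+R$. Theorem~\ref{thm:limit} identifies this region with the limit, and \S\ref{sub:effective} explains why the construction is effective.
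\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:undecidable}]
Given a polynomial in $11$ variables, regard it as a polynomial $P$ in $r=12$ variables. Its zero set $W$ is then either empty or infinite. Apply Theorem~\ref{main:ideals} with $n=59$ to $P$ and to the constant polynomial $1$, using a common value of $e$. We obtain $Z$ and $Z'$ with $\sesh(\cI_Z)=(e,e)+R$ and $\sesh(\cI_{Z'})=(e,e)+\cH$.

If $W$ is empty then $R=\cH$ and all three properties hold. If $W$ is infinite then $\partial\cH\setminus R$ has infinitely many connected components. So $R$ is not semialgebraic and all three properties fail. An algorithm for any of them would contradict part~(2) of Theorem~\ref{thm:H10}.
\end{proof}

\subsection{Mixed Powers on Projective Space}

\begin{proof}[Proof of Theorem~\ref{main:mixed}]
On $Y$ put $H=\O_Y(1,1)$, $D_1=\cM$, and $D_2=\O_Y(-1,1)$. Since $n\geq2\dim Y+1$, we may embed $Y$ in $\PP^n$ so that $H$ is the hyperplane class. Choose $e_0>0$ with $\cI_Y(e_0)$ globally generated, and then $e\geq e_0$ such that both $(e-e_0)H-D_i$ are very ample on $Y$. Let $Z_i\in|eH-D_i|$ be smooth.

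Let $\mu\colon V\to\PP^n$ be the blowup along $\cI_{Z_1}\cI_{Z_2}$. Write $\cI_{Z_i}\cdot\O_V=\O(-G_i)$ and $K_i=e\mu^*H-G_i$. By Theorem~\ref{thm:CEL},
\begin{equation}\label{eq:mixed}
s(\cI_{Z_1}^p\cI_{Z_2}^q)=e(p+q)+\min\{h\mid h\mu^*H+pK_1+qK_2\text{ is nef}\}.
\end{equation}
We claim that $h\mu^*H+pK_1+qK_2$ is nef on $V$ if and only if $hH+pD_1+qD_2$ is nef on $Y$. The latter condition says that
\begin{equation}\label{eq:mixed-point}
\Big(\frac{h-q}{p},\frac{h+q}{p}\Big)\in R.
\end{equation}

The strict transform of $Y$ in $V$ is isomorphic to $Y$, and $K_i$ restricts to $D_i$ on it. This proves one direction. For the other assume \eqref{eq:mixed-point}, so that $h>0$, and let $C\subset V$ be a curve. The class $K_i$ is pulled back from the blowup of $\PP^n$ along $Z_i$. By Lemma~\ref{lem:base-locus}, either $C$ maps into the strict transform of $Y$ in that blowup and $K_i\cdot C=D_i\cdot\mu_*C$, or
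\[
K_i\cdot C\geq(e-e_0)H\cdot\mu_*C.
\]
If $\mu(C)\not\subset Y$ then the second alternative holds for both $i$, so $K_i\cdot C\geq0$. If $\mu(C)\subset Y$ then either alternative gives $K_i\cdot C\geq D_i\cdot\mu_*C$. In both cases $h\mu^*H+pK_1+qK_2$ is nonnegative on $C$, proving the claim.

The point in \eqref{eq:mixed-point} lies in $\cH$ if and only if $h\geq\sqrt{p^2+q^2}$. At equality it is $(1/t,t)$, where $t>1$ and $q/p=\frac12(t-1/t)$. By Lemma~\ref{lem:faceted}, the minimum in \eqref{eq:mixed} is therefore at least $\sqrt{p^2+q^2}$, with equality if and only if $t$ lies in no $J_u$. Each $J_u$ lies in $(1,\infty)$ by Proposition~\ref{prop:encoding}. We take for the $I_w$ their images under the homeomorphism $t\mapsto\frac12(t-1/t)$ from $(1,\infty)$ to $\RR_{>0}$.
\end{proof}

\section{Vector Bundles \& Families}\label{sec:bundles}

For vector bundles no translation is needed, and $Y$ may be singular.

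\begin{lemma}\label{lem:bundle}
Let $S$ be a point or $\Aff^1$. Let $Y\subset X\times S$ be a closed subscheme and $\cM$ a line bundle on $Y$. Suppose that for each geometric point $\sigma$ of $S$ the pair $(Y_\sigma,\cM_\sigma)$ presents a region $R_\sigma\subset\RR^2_{\geq0}$. Then there is a vector bundle $\cE$ of rank at least two on $X\times S$ with $\sesh(\cE_\sigma)=R_\sigma$ for all $\sigma$.
\end{lemma}

\begin{proof}
Regard $\cM$ as a sheaf on $X\times S$. Choose a presentation $\cV_1\xrightarrow{\varphi}\cV_0\to\cM\to0$ by vector bundles, where $\cV_1$ is a sum of copies of $\O(-e,-e)$ with $e\geq0$. The dual of $\cV_1$ is globally generated, so there is an inclusion of vector bundles $\iota\colon\cV_1\to\O^{\oplus m}$, injective on every fiber. Let $\cE$ be the cokernel of
\[
(\varphi,\iota)\colon\cV_1\to\cV_0\oplus\O^{\oplus m}.
\]
It is locally free, and it has rank at least two if we take $m$ large. There is an exact sequence $\O^{\oplus m}\to\cE\to\cM\to0$, which remains exact on every fiber over $S$.

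Thus $\O_{\PP(\cE_\sigma)}(1)$ has $m$ sections whose common zero scheme is $\PP(\cM_\sigma)\cong Y_\sigma$, and it restricts to $\cM_\sigma$ there. If $\pi^*L+\O(1)$ is nef then restriction to $Y_\sigma$ shows that $L\in R_\sigma$. Conversely if $L\in R_\sigma$ then $\pi^*L+\O(1)$ is nonnegative on curves in $Y_\sigma$, and both summands are nonnegative on all other curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:bundles}]
Apply Lemma~\ref{lem:bundle} to Corollary~\ref{cor:smooth}, and use Theorem~\ref{thm:limit}. The variety $\PP(\cE)$ is smooth and rational of Picard number three. Consider the class $\pi^*(a,b)+c\,\O(1)$. It is not nef if $c<0$. For $c=0$ it is nef if and only if $a,b\geq0$, and for $c>0$ it is nef if and only if $(a/c,b/c)\in R$. So the nef cone is the closed cone over $R\times\{1\}$.

If $W$ is empty this cone is $\{a,b,c\geq0,\ ab\geq c^2\}$, the cone over a half-disc. If $W$ is infinite it is not semialgebraic. We conclude as in the proof of Corollary~\ref{main:undecidable}.
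\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:families}]
Jump sets are recursively enumerable by Lemma~\ref{lem:enumerable}, applied to $\cE_\sigma$ and the generic member.

Conversely let $\Sigma\subseteq\QQ$ be recursively enumerable. By part~(1) of Theorem~\ref{thm:H10} there is a polynomial $P$ whose zero set $W$ projects onto
\[
\{(w_1,w_2)\in\ZZ^2\mid w_2\neq0,\ w_1/w_2\in\Sigma\}.
\]
Apply Proposition~\ref{prop:encoding} with $d\geq\deg\omega_1,\deg\omega_2$, and let $F_1=F$. Let $\sigma$ be the coordinate on $\Aff^1$, and let $F_2$ be the homogenization of $\sigma\omega_2-\omega_1$ in degree $d$. The formula in Convention~\ref{conv} defines an ideal sheaf $\fa$ on $A\times\Aff^1$. For a geometric point $\sigma$, let $\fa_\sigma$ be the ideal it generates on the fiber $A$, and $R_\sigma$ the corresponding region. By Lemma~\ref{lem:faceted} and Proposition~\ref{prop:encoding}, the edges of $R_\sigma$ are indexed by
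\[
\{w\in W\mid w_1=\sigma w_2\}.
\]
So $R_\sigma\neq\cH$ if and only if $\sigma\in\Sigma$. In particular $R_\sigma=\cH$ at the geometric generic point.

Let $\widetilde{\mathcal A}$ be the blowup of $A\times\Aff^1$ along $\fa$, with exceptional divisor $G$. Each geometric fiber $\widetilde{\mathcal A}_\sigma$ is a model of $\fa_\sigma$. Indeed $-G$ is relatively ample, and pulling back the equality $\fa\cdot\O_{\widetilde{\mathcal A}}=\O(-G)$ to the normalization of a strict transform $\widetilde C$ gives $G\cdot\widetilde C=\ord_C(\fa_\sigma)$.

The classes $H_1,H_2,M$ are defined on $\widetilde{\mathcal A}\times E^2$. By Proposition~\ref{prop:section}, $H_1$ comes from a class on $\widetilde{\mathcal A}\times E$ that is ample on every fiber, hence ample over $\Aff^1$. The proof of Corollary~\ref{cor:present} now gives a closed embedding $\widetilde{\mathcal A}\times E^2\subset X\times\Aff^1$ and a line bundle $\cM$, defined over $\QQ$, whose fibers present the regions $R_\sigma$. Lemma~\ref{lem:bundle} produces a vector bundle with jump set $\Sigma$.
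\end{proof}

\section{Example: a Pell equation}\label{sec:example}

For small equations one can use \S\ref{sec:chords} directly. Take $g=k=2$, $d=4$, and
\[
F=x_0^2x_1^2-15(x_0x_2-x_1^2)^2-x_0^4.
\]
Then $U$ consists of the vectors $u=(1,B,B^2+w)$ with $B^2-15w^2=1$. For such a vector
\[
\min_{t\in\RR}\rho_t(u)=\frac{w^2}{1+B^2}=\frac{w^2}{2+15w^2}<\frac1{14}=\frac1{2d+6},
\]
and the minimum is attained within $\frac12$ of $B$. So $u\in U^+$ exactly when $B>0$.

By Corollary~\ref{cor:present} and Lemma~\ref{lem:bundle}, there is a vector bundle on a product of two projective spaces whose asymptotic regularity has one edge for each element $B+w\sqrt{15}$ of the group generated by $4+\sqrt{15}$. The edges lie near the heights $b=1,4,31,244,\ldots$. Here
\[
2\lambda_u(a,b)=\big(14(u_1^2+u_2^2)-1\big)a+14(1+u_1^2)b-28u_1(1+u_2),
\]
and the solutions $(B,w)=(1,0),(4,-1),(4,1)$ give the first three inequalities:
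\[
27a+28b\geq56,\qquad 3373a+238b\geq1792,\qquad 4269a+238b\geq2016.
\]

\appendix

\section{Effectivity}

\subsection{The Constructions}\label{sub:effective}
We represent projective schemes over $\QQ$ by equations and coherent sheaves by graded presentations. Products, blowups, pullbacks, cokernels, global sections, and images of morphisms can be computed with Gr\"obner bases. The same methods decide smoothness, global generation, and whether a morphism is a closed embedding.

The polynomials $\omega_j$ and $f_c$ and the integers $d$ and $c$ in \S\ref{sec:digits} are explicit. The forms $2Q_1$, $Q$, and $Q_2$ are integer combinations of the squares $x_i^2$ and $(x_i-x_{i-1})^2$, so their classes are represented by explicit line bundles over $\QQ$. Every remaining choice is either a sufficiently large or divisible integer, or a general rational point of an affine space: the forms $\Phi_j$, the linear projections, and the sections defining $Z$, $Z_1$, and $Z_2$. In each case we have shown that a suitable choice exists, and suitability is one of the decidable properties above. (A smooth ample divisor on $Y$ is automatically irreducible.) So a search through the candidates terminates.

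\subsection{Detecting a Difference}
Equality of Seshadri regions is undecidable, but a difference can always be found by a finite computation.

\begin{lemma}\label{lem:enumerable}
There is an algorithm that takes two nonzero ideal sheaves or vector bundles on $\PP^n\times\PP^n$, each defined over $\QQ$ or over the rational function field $\QQ(\sigma)$, and halts if and only if their Seshadri regions differ.
\end{lemma}

\begin{proof}
Let $\sesh$ be one of the regions, and let $\cF_m$ denote $\cI^m$ or $\Sym^m\cE$. The region is closed and stable under adding $\RR^2_{\geq0}$, so it is the closure of its rational interior points. Hence two such regions differ if and only if some rational point is interior to one and outside the other. It suffices to enumerate both kinds of points.

A rational point lies outside $\sesh$ if and only if the corresponding class on the blowup or projective bundle is not nef. Nefness is unaffected by field extension, so this is witnessed by a one-dimensional closed subscheme over the field of definition on which the class has negative degree. We can search for such a subscheme.

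A rational point $L$ is interior if and only if $\cF_m(mL-(1,1))$ is globally generated for some $m>0$ with $mL\in\ZZ^2$. Indeed global generation implies $L-\frac1m(1,1)\in\sesh$. Conversely if $L$ is interior then Theorem~\ref{thm:limit} gives $mL-(1,1)\in\reg(\cF_m)$ for large divisible $m$, and regularity implies global generation \cite[Theorem~1.4]{MS04}. We can search for such an $m$.
\end{proof}

\end{document}
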